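\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Oriented regular representations]{An elementary proof of the classification of finite groups with an oriented regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris and Spiga answered a question of Babai by showing that a finite group has an oriented regular representation unless it is generalised dihedral of order greater than $2$ or is one of eleven small groups. Their proof occupies three papers. It uses the Classification of Finite Simple Groups, a classification of $2$-groups due to Hegarty and MacHale, and computer searches among groups of order up to $2^{10}$. We give a short, self-contained proof that uses none of these. The eleven exceptions are both found and verified by hand.
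\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Throughout, groups are finite. For a subset $S$ of a group $G$, the \term{Cayley digraph} $\Cay(G,S)$ has the elements of $G$ as its vertices, and an arc $g\to sg$ for all $g\in G$ and $s\in S$. Right multiplications are automorphisms of this digraph. When it has no others, it is a \term{digraphical regular representation} of $G$.

Babai~\cite{Babai} showed that all but five groups have such a representation. The corresponding problem for undirected graphs was settled by Hetzel~\cite{Hetzel} and Godsil~\cite{Godsil}, and the one for tournaments by Babai and Imrich~\cite{BI}. In~\cite[Problem~2.7]{Babai}, Babai asked what happens if one only forbids pairs of opposite arcs.

\begin{definition}
A subset $S$ of $G$ is \term{oriented} if $S\cap S^{-1}=\emptyset$. If in addition $\Aut(\Cay(G,S))=G$, then $\Cay(G,S)$ is an \term{oriented regular representation} (ORR) of $G$.
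\end{definition}

A group is \term{generalised dihedral} if it has an abelian subgroup $A$ of index $2$ and an involution outside $A$ that inverts every element of $A$. We write $Q_8$ and $D_4$ for the quaternion and dihedral groups of order $8$, and $\circ$ for a central product. Put
\begin{align*}
H_1&:=\langle a,b\mid a^4=b^4=(ab^{\pm1})^2=1\rangle,\\
H_2&:=\langle a,b,c\mid a^4=(ba^{\pm1})^2=(bc^{\pm1})^2=1,\ a^2=b^2=c^2,\ a^c=a^{-1}\rangle,\\
H_3&:=\langle a,b,c\mid a^4=b^4=c^4=(ab^{\pm1})^2=(ac^{\pm1})^2=(bc^{\pm1})^2=a^2b^2c^2=1\rangle,
\end{align*}
where each relation is imposed with both signs. These groups have orders $16$, $16$ and $32$. Our purpose is to give a new proof of the answer to Babai's question.

\begin{theorem}[Morris and Spiga~\cite{MS2}]\label{main}
A finite group has no $\mathrm{ORR}$ if and only if
\begin{description}
\item[(i)] it is generalised dihedral of order greater than $2$; or
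\item[(ii)] it is isomorphic to one of the eleven groups
\[
Q_8,\quad C_4\times C_2^j\ (1\le j\le4),\quad C_3^2,\quad C_3\times C_2^3,\quad H_1,\quad H_2,\quad H_3,\quad D_4\circ D_4.
\]
\end{description}
\end{theorem}

The only earlier proof known to us is the original one~\cite{MS1,Spiga,MS2}. The proof below needs the structure theorem for finite abelian groups and linear algebra over $\mathbb F_2$. It does not separate soluble from non-soluble groups, and it uses no computer.

For related work that includes infinite groups, see~\cite{LS,Sutherland}. In particular, Leemann and de la Salle~\cite{LS} construct an ORR for every $d$-generator group that is not generalised dihedral and has an element of order at least $(5d)^{12}$.

\section{Earlier work and preliminaries}\label{s:prelim}
The original proof is built on what Spiga~\cite{Spiga} calls \emph{beautiful} tuples. These are irredundant generating tuples $(g_1,\dots,g_d)$ in which every $g_i$ and every $g_{i+1}g_i^{-1}$ has order greater than $2$. The use of these elements as a connection set goes back to Babai~\cite{Babai}. With three exceptions, a group with a beautiful tuple has an ORR~\cite{MS1}, and the difficulty is to find the tuple. Non-soluble groups are handled in~\cite{MS1} using the Classification of Finite Simple Groups. The soluble case is reduced in~\cite{Spiga} to two families of $2$-groups, which are treated in~\cite{MS2} using~\cite{HM} and a computer.

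We keep this connection set but ask for less: the tuple may stop one generator short of $G$. The last generator can be added as an isolated vertex in the out-neighbourhood of $1$, a device also used in~\cite{MS1,MS2}. The gain is that we only need to lengthen a tuple when two generators $u,v$ are missing. Any obstruction then applies to each of $u$, $v$ and $uv$, and this nearly determines $G$. That argument, in Section~\ref{s:max}, is the main new step. It leaves three explicit families, which we treat in Sections~\ref{s:small} and~\ref{s:index2}.

Write $h^g:=g^{-1}hg$ and
\[
\Omega:=\{g\in G\mid g^2\ne1\}.
\]
Oriented sets lie in $\Omega$. We often use the observation that
\begin{equation}\label{inv}
\text{if $g\notin\Omega$ and $hg\notin\Omega$, then $h^g=h^{-1}$.}
\end{equation}

Given $S\subseteq G$, call a subset of $G$ \term{invariant}, and an element \term{fixed}, if it is preserved by the stabiliser $\Aut(\Cay(G,S))_1$ of the vertex $1$. The set $S$ is invariant, so this stabiliser acts on the subdigraph $\Delta(S)$ induced on $S$. The arcs $b\to c$ of $\Delta(S)$ correspond to the relations $ab=c$ with $a,b,c\in S$. The next lemma is the basic principle of Schur rings~\cite[Chapter~IV]{Wielandt}; compare also~\cite{NW}.

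\begin{lemma}\label{schur}
Let $X$ and $Y$ be invariant. Then $\Aut(\Cay(G,S))_1$ preserves $\Cay(G,X)$. The sets $X^{-1}$, $XY$, $\langle X\rangle$ and $\{g\mid Xg\subseteq Y\}$ are invariant, and so is the set of elements having exactly $m$ factorisations $xy$ with $x\in X$ and $y\in Y$, for each $m$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Aut(\Cay(G,S))_1$ and $g\in G$. The map $h\mapsto\varphi(hg)\varphi(g)^{-1}$ is also an automorphism fixing $1$, so $\varphi(Xg)=X\varphi(g)$. This is the first assertion, and it gives $|Xg\cap Y|=|X\varphi(g)\cap Y|$. Hence $\{g\mid Xg\subseteq Y\}$ and $X^{-1}=\{g\mid 1\in Xg\}$ are invariant. The rest follows because $g$ has $|X^{-1}g\cap Y|$ factorisations.
\end{proof}

We use this lemma without further reference. In particular, the fixed elements form a subgroup, and an oriented set gives an ORR as soon as the fixed elements generate $G$.

Let $d:=d(G)$ be the least number of generators of $G$. A \term{basis} is a generating $d$-tuple, and a \term{partial basis} is an initial segment of a basis. The following is a form of~\cite[Lemma~2.6]{MS1}.

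\begin{lemma}\label{complete}
Suppose that $G$ is not generalised dihedral. If $G=\langle N,g\rangle$ for a proper subgroup $N$, then $Ng$ meets $\Omega$. Every partial basis can be completed to a basis by elements of $\Omega$. In particular, $\Omega$ generates $G$.
\end{lemma}

\begin{proof}
If $Ng$ misses $\Omega$, then by~\eqref{inv} the involution $g$ inverts every element of $N$. Then $N$ is abelian and $G$ is generalised dihedral. For the second assertion, take any completion and replace its new entries one at a time, with $N$ generated by the other $d-1$ entries.
\end{proof}

Call an ORR $\Cay(N,T)$ \term{anchored} if the non-isolated vertices of $\Delta(T)$ generate $N$. For example, a cyclic group $\langle x\rangle$ of order at least $5$ has an anchored ORR with $T=\{x,x^2\}$, since $\Delta(T)$ is the single arc $x\to x^2$.

\begin{lemma}\label{last}
Suppose that $G=\langle N,g\rangle$ is not generalised dihedral and that the subgroup $N$ has an anchored $\mathrm{ORR}$. Then $G$ has an $\mathrm{ORR}$.
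\end{lemma}

\begin{proof}
Let $\Cay(N,T)$ be anchored. We may assume that $g\notin N$ and, by Lemma~\ref{complete}, that $g\in\Omega$. Replacing $g$ by $g^{-1}$ if necessary, we also have $g^2\notin T$. The set $S:=T\cup\{g\}$ is oriented. A relation $ab=c$ in $S$ that involves $g$ must involve it at least twice, and this is impossible since $1,g^2\notin S$. So $\Delta(S)$ is $\Delta(T)$ together with an isolated vertex, and therefore $N$ is invariant. As $\Cay(N,T)$ is an ORR, all elements of $N$ are fixed. So is $g$, the only element of $S\setminus N$.
\end{proof}

\section{Constructing ORRs from chains}\label{s:chains}

\begin{definition}
Elements $x,y\in\Omega$ are \term{linked} if $xy\in\Omega$ or $xy^{-1}\in\Omega$. A \term{chain} of length $k$ is a partial basis $(g_1,\dots,g_k)$ with entries in $\Omega$ in which consecutive entries are linked.
\end{definition}

Being linked is symmetric and is unaffected by inverting either element. By inverting entries successively, we can therefore turn a chain into a beautiful tuple for the subgroup it generates. The next result is thus a variant of the construction in~\cite{MS1}.

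\begin{prop}\label{chain}
Let $N$ be generated by a chain $(g_1,\dots,g_k)$ with $k\ge2$. Then $N$ has an anchored $\mathrm{ORR}$, except possibly when $k\le3$ and $N$ is abelian or isomorphic to $Q_8$ or $Q_8\times C_2$.
\end{prop}

\begin{proof}
Invert entries so that every $c_i:=g_{i+1}g_i^{-1}$ lies in $\Omega$, and put
\begin{equation}\label{T}
T:=\{g_1,\dots,g_k,c_1,\dots,c_{k-1}\}.
\end{equation}
No relation among $g_1,\dots,g_k$ can contain a letter exactly once. It follows that the listed elements are distinct and that $T$ is oriented.

Consider a relation $ab=c$ in $T$. If $a=b$, then $a=c_i$ and $c\in\{g_i,g_{i+1}\}$ for some $i$. This makes $\langle g_i,g_{i+1}\rangle$ cyclic, contrary to the minimality of $d$. So $a,b,c$ are distinct. Let $i$ and $j$ be the least and greatest indices of the letters involved. Both letters occur twice, so $g_i,c_i,c_{j-1},g_j\in\{a,b,c\}$. Hence $j=i+1$ and $\{a,b,c\}=\{g_i,g_{i+1},c_i\}$. Two of the six orderings would force $g_i^2=1$ or $c_i^2=1$. The other four are as follows.
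\[
\begin{array}{lll}
\text{relation}&\text{arc of }\Delta(T)\quad&\text{when it holds}\\ \hline
c_ig_i=g_{i+1}\quad&g_i\to g_{i+1}&\text{always}\\
g_ic_i=g_{i+1}&c_i\to g_{i+1}&g_i\text{ and }g_{i+1}\text{ commute}\\
g_ig_{i+1}=c_i&g_{i+1}\to c_i&g_{i+1}\text{ inverts }g_i\\
g_{i+1}c_i=g_i&c_i\to g_i&g_i^2=g_{i+1}^2
\end{array}
\]
Since $g_i,c_i\in\Omega$, the second row excludes the third and the fourth. If the third and the fourth both hold, then $\langle g_i,g_{i+1}\rangle\cong Q_8$. The cut vertices of the graph underlying $\Delta(T)$ are $g_2,\dots,g_{k-1}$ and possibly $g_1$ and $g_k$. They induce a directed path, so they are fixed in $\Cay(N,T)$. No $g_i$ is isolated, so any ORR we obtain is anchored.

\smallskip
\noindent\textsc{Case $k\ge4$.} The elements $c_2$ and $c_{k-2}$ are fixed, being quotients of fixed elements. The out-neighbours of $g_{k-1}$ are $g_k$ and possibly $c_{k-2}$, so $g_k$ is fixed. If $g_1$ and $g_2$ do not commute, then the in-neighbours of $g_2$ are $g_1$ and possibly $c_2$. So $g_1$ is fixed and $T$ gives an ORR.

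If $g_1$ and $g_2$ commute, replace $c_1$ by $c_1^{-1}$ in $T$. The arcs in the first triple become $g_2\to g_1$ and $c_1^{-1}\to g_1$, and the other arcs are unchanged. The cut vertices now induce a path $g_1\leftarrow g_2\to g_3\to\cdots$. An automorphism could reverse this path only by exchanging $g_1$ and $g_3$, but $g_1$ is a sink of $\Delta(T)$ and $g_3$ is not. So $g_1,\dots,g_{k-1}$ are fixed, and $g_k$ is fixed as before.

\smallskip
\noindent\textsc{Case $k=2$.} Unless $N$ is abelian or $Q_8$, the component of $\Delta(T)$ containing $g_1$ and $g_2$ is a directed path. Both elements are then fixed.

\smallskip
\noindent\textsc{Case $k=3$.} Suppose that $N$ has no anchored ORR. Assume first that $g_1$ and $g_2$ do not commute. The fixed vertex $g_2$ has in-neighbours $g_1$ and possibly $c_2$, and out-neighbours $g_3$ and possibly $c_1$. Hence if one of $g_1,g_3$ is fixed, so is the other. Both optional arcs must therefore be present: $g_2$ inverts $g_1$, and $g_2^2=g_3^2$. In particular, $g_2$ and $g_3$ do not commute. The same argument for the reversed chain shows that $g_2$ inverts $g_3$ and that $g_2^2=g_1^2$.

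Thus, in every chain $(x,y,z)$ generating $N$, either both consecutive pairs commute or both generate $Q_8$. Take such a chain with $y^{-1}z\in\Omega$. In either case $zx^{-1}$ centralises $y$, so by~\eqref{inv} one of $zx^{-1}$ and $y^{-1}zx^{-1}$ lies in $\Omega$. Replacing $z$ by $y^{-1}z$ if necessary, we may assume that $x,y,z$ are pairwise linked. Every ordering of them is now a chain, so either all three pairs commute or all three generate $Q_8$. In the first case $N$ is abelian. In the second, $xyz$ is a central involution and $N=\langle x,y\rangle\times\langle xyz\rangle\cong Q_8\times C_2$.
\end{proof}

\section{Chains of maximum length}\label{s:max}
In Sections~\ref{s:max}--\ref{s:index2} we assume that $G$ is not generalised dihedral. The letter $E$ denotes an elementary abelian $2$-group, possibly trivial.

\begin{notation}\label{not}
Suppose that $d\ge2$. Let $(g_1,\dots,g_k)$ be a chain of maximum length and put $N:=\langle g_1,\dots,g_k\rangle$. Let $P$ be the set of all $g$ for which $(g_1,\dots,g_k,g)$ is a partial basis. An element $t\in N\cap\Omega$ is \term{blocked} if it is linked to no element of $P\cap\Omega$; that is, if $tg$ and $t^{-1}g$ are involutions for every $g\in P\cap\Omega$.
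\end{notation}

The set $P$ is the same for all generating $k$-tuples of $N$. So the last entry of any chain of length $k$ generating $N$ is blocked. Also $NP=P$ and $P\cap N=\emptyset$. If $(g_1,\dots,g_k,u_1,\dots,u_{d-k})$ is a basis, then every non-empty product of distinct $u_i$ lies in $P$. In particular, $P$ generates $G$ when $k<d$. When $k\le d-2$ we write $u:=u_1$ and $v:=u_2$, so that $u,v,uv\in P$.

\begin{lemma}\label{blocked}
Suppose that $k\le d-2$, and let $t$ be blocked.
\begin{itemize}
\item[(a)] The element $t^2$ is a central involution of $G$.
\item[(b)] Suppose that $t'$ is also blocked and that $r:=t't^{-1}\in\Omega$. Then $t'^2=t^2$ and $t$ inverts $r$. The centraliser of $r$ has index $2$ in $G$ and contains $P\cap\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We claim that every $g\in P$ inverts $t^2$. If $g\in\Omega$, then~\eqref{inv}, applied to $t^{-1}g$ and $tg$, shows that $t^{-1}g$ inverts $t^2$, and hence so does $g$. If $tg\in\Omega$, then $tg$ inverts $t^2$ by what we have just shown, and again so does $g$. Otherwise $g$ inverts $t$ by~\eqref{inv}. This proves the claim. As $u$, $v$ and $uv$ all invert $t^2$, we have $t^4=1$. So $t^2$ is centralised by $\langle P\rangle=G$.

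(b) By (a), the element $\varepsilon:=t^2t'^2$ is central, $\varepsilon^2=1$, and
\[
r^{t'}=r^t=t^{-1}t'=\varepsilon r^{-1}.
\]
Let $g\in P$. If $tg$ and $t'g$ are both involutions, then $tg$ inverts $r$ by~\eqref{inv}, so $r^g=\varepsilon r$. This covers every $g\in P\cap\Omega$. Otherwise some $h\in\{tg,t'g\}$ lies in $P\cap\Omega$, and $r^h=\varepsilon r$ gives $r^g=r^{-1}$. Taking $g=u$ and $g=v$ shows that $r^{uv}\in\{r,\varepsilon r^{-1}\}$, while $g=uv$ gives $r^{uv}\in\{\varepsilon r,r^{-1}\}$. Since $r\ne r^{-1}$, we get $\varepsilon=1$. All the assertions follow, as $P$ generates $G$.
\end{proof}

\begin{prop}\label{structure}
With Notation~\ref{not}, suppose that $k\ge2$.
\begin{itemize}
\item[(a)] If $k\le d-2$, then $N\cong Q_8\times E$ for some $E$.
\item[(b)] If $N$ is abelian, then $N=G$.
\item[(c)] If $N\cong Q_8\times E$, then $G\cong(Q_8\circ M)\times E$, where $M$ is one of $C_2$, $C_4$, $Q_8$ and $|M|=2^{d-k+1}$. Here the involutions of $Q_8$ and $M$ are identified.
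\end{itemize}
\end{prop}

\begin{proof}
Put $r:=g_{k-1}$ and $t:=g_k$. Inverting $t$ if necessary, we have $rt\in\Omega$. Since $rt$ can replace $t$ in the chain, both $t$ and $rt$ are blocked.

\smallskip
\noindent\textsc{Claim:} If no involution of $N$ inverts $r$, then $r$ is blocked.

If $k=2$, then $(t,r)$ is a chain. If $k\ge3$, then by~\eqref{inv} one of $tg_{k-2}^{-1}$ and $rtg_{k-2}^{-1}$ lies in $\Omega$. So $(g_1,\dots,g_{k-2},s,r)$ is a chain generating $N$ for some $s\in\{t,rt\}$. This proves the claim.

\smallskip
(a) By Lemma~\ref{blocked}(b), the centraliser $C$ of $r$ has index $2$, we have $t\notin C$, and $P\setminus C$ consists of involutions. Put $B:=N\cap C$. By~\eqref{inv}, each element of $P\setminus C$ inverts every element of $B$. Multiplying $u$ and $v$ by $t$ where necessary, we may take $u,v\in C$. Then $tu$, $tuv$ and $tv$ all invert $B$. Hence $B$ is abelian, $v$ centralises $B$, and $t$ inverts $B$.

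Every element of $N\setminus C=tB$ now has square $t^2\ne1$, so $r$ is blocked by the claim. Lemma~\ref{blocked}(b), applied to $t^{-1}$ and $r$, gives $r^2=t^2$. Thus $\langle r,t\rangle\cong Q_8$. For each $b\in B$, one of $bv$ and $rbv$ is an involution, so $b^2v^2\in\langle r^2\rangle$. Comparison with $b=1$ gives $b^2\in\langle r^2\rangle$. Therefore $B=\langle r\rangle\times E$ and $N=\langle r,t\rangle\times E$ for some $E$.

(b) Suppose that $N\ne G$, and use Lemma~\ref{complete} to pick $g\in P\cap\Omega$. Since $tg$ and $rtg$ are involutions, $tg$ inverts $r$. Hence $g$ inverts $r$, and $(rg)^2=g^2\ne1$. But $r$ is blocked by the claim, a contradiction.

(c) Let $w$ be the involution of $Q_8$. The group $\Aut(N)$ is transitive on $N\cap\Omega$ and permutes the chains generating $N$, so every element of $N\cap\Omega$ is blocked. Let $g\in P\cap\Omega$ and $x\in N\cap\Omega$. Choose $y\in N\cap\Omega$ inverting $x$, so that $xy\in\Omega$. As $yg$ and $xyg$ are involutions, $yg$ inverts $x$. So $g$ centralises $x$, and $(xg)^2=1$ gives $g^2=w$. Thus every element of $P\cap\Omega$ centralises $N$ and has square $w$.

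By Lemma~\ref{complete} we may take $u_1,\dots,u_{d-k}\in\Omega$. Let $g$ be a non-empty product of distinct $u_i$. It centralises $N$, so one of $g$ and $rg$ lies in $P\cap\Omega$. This cannot be $rg$, which does not centralise $N$. Hence $g^2=w$. In particular, $u_iu_j=wu_ju_i$ for $i\ne j$. If $d-k\ge3$, this gives $(u_1u_2u_3)^2=1$, a contradiction. So $d-k\le2$, and $M:=\langle w,u_1,\dots,u_{d-k}\rangle$ is as stated. Finally, $M$ centralises $N$, and $M\cap N=\langle w\rangle$ because $M\setminus\langle w\rangle\subseteq P$.
\end{proof}

\begin{theorem}\label{reduction}
If $G$ is not generalised dihedral, then one of the following holds:
\begin{description}
\item[(i)] $G$ has an $\mathrm{ORR}$;
\item[(ii)] $G$ is abelian and $d\in\{2,3\}$;
\item[(iii)] $G\cong(Q_8\circ M)\times E$ with $M\in\{C_2,C_4,Q_8\}$, where $|E|\le2$ or $M=Q_8$;
\item[(iv)] $G$ has an elementary abelian $2$-subgroup of index $2$.
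\end{description}
\end{theorem}

\begin{proof}
If $d\le1$, then a single vertex or a directed cycle is an ORR. So let $d\ge2$ and adopt Notation~\ref{not}. By Lemma~\ref{complete}, $k\ge1$.

If $2\le k\le d-2$, then (iii) holds by Proposition~\ref{structure}(a) and (c). Suppose that $k\ge2$ and $k\ge d-1$. If $N$ has an anchored ORR, then (i) holds by Lemma~\ref{last}. Otherwise Propositions~\ref{chain} and~\ref{structure} give (ii) or (iii).

Finally, let $k=1$, and take a basis $(x_1,\dots,x_d)$ in $\Omega$. No two entries are linked, so by~\eqref{inv} $x_j$ inverts $x_i^2$ whenever $i\ne j$. Suppose that $x_1^4\ne1$, say. Since $(x_1)$ is a chain of maximum length, Lemma~\ref{blocked}(a) forces $d=2$. If $x_1$ had order $3$, then $x_2$ would invert $x_1$, giving $(x_1x_2)^2=x_2^2\ne1$. So $x_1$ has order at least $5$, and Lemma~\ref{last}, applied to $\langle x_1\rangle$, gives (i).

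We may therefore assume that every $x_i^2$ is a central involution. From $(x_ix_j)^2=1$ we obtain $[x_i,x_j]=x_i^2x_j^2$ for all $i,j$. Commutators are thus central, and expanding gives $[x_ix_j,x_lx_m]=1$. So the products $x_ix_j$ generate an elementary abelian $2$-group. It contains all words of even length in the $x_i$ and does not contain $x_1$. Hence (iv) holds.
\end{proof}

\section{The groups in Theorem~\ref{reduction}~(ii) and~(iii)}\label{s:small}
The set $\{x,x^2\}$ used earlier, and the first set in the table below, already appear in~\cite{MS1}.

\begin{lemma}\label{abelian}
Let $G$ satisfy (ii) but not (iv) of Theorem~\ref{reduction}. Then $G$ has an $\mathrm{ORR}$ unless it is isomorphic to $C_3^2$ or $C_3\times C_2^3$.
\end{lemma}

\begin{proof}
Write $G=\langle x\rangle\times\langle y\rangle\times\langle z\rangle$, where the factors have orders $a,b,c$ with $c\mid b\mid a$ and $b\ge2$. In each row below, $T$ is oriented and all arcs of $\Delta(T)$ are listed.
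\[
\begin{array}{lll}
\text{case}&T&\text{arcs}\\ \hline
a\ge4,\ b\ge3&\{x,y,xy,x^{-1}y\}&x\to y\to xy,\ \ x\to xy,\ \ x^{-1}y\to y\\
a\ge8,\ b=2&\{x,x^2,x^2y,x^3y\}&x\to x^2,\ \ x\to x^3y,\ \ x^2y\to x^3y\\
a=b=c=3&\{x,y,z,x^{-1}y,y^{-1}z,xz\}&x\to y\to z\to xz,\ \ x\to xz,\\
&&x^{-1}y\to y,\ \ y^{-1}z\to z
\end{array}
\]
In each case $x$ is the only vertex of out-valency $2$, and its two out-neighbours differ in in-valency or in out-valency. These three vertices are therefore fixed, and they generate $\langle T\rangle$. So $\langle T\rangle$ has an anchored ORR, and Lemma~\ref{last} applies. If $c=1$ and $a\ge5$, that lemma applies to $\langle x\rangle$. If $b=2$ and $a\le4$, then $G$ satisfies (iv). Only $(a,b,c)=(3,3,1)$ and $(6,2,2)$ remain.
\end{proof}

In $H_2$ the relations make $b$ central, so $H_2\cong Q_8\circ C_4$. It is standard that $D_4\circ D_4\cong Q_8\circ Q_8$. The groups in Theorem~\ref{reduction}(iii) with $E=1$ are therefore $Q_8$, $H_2$ and $D_4\circ D_4$.

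\begin{lemma}\label{quaternion}
If $G$ is as in Theorem~\ref{reduction}(iii) and $E\ne1$, then $G$ has an $\mathrm{ORR}$.
\end{lemma}

\begin{proof}
Write $G=(Q\circ M)\times E$ with $Q=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$, and let $1\ne e\in E$. Put $R:=\{\qi,\qj,\qk\}$ and $S:=R\cup\{\qi e\}\cup X$, where $X\subseteq M\times E$ is chosen as follows. When $|E|=2$, let
\[
X:=\begin{cases}
\emptyset&\text{if }M\cong C_2,\\
\{u\}&\text{if }M=\langle u\rangle\cong C_4,\\
\{u,v,uv,ve,vue\}&\text{if }M=\langle u,v\rangle\cong Q_8.
\end{cases}
\]
In the last case $\Delta(X)$ consists of two directed triangles meeting at $u$. When $|E|\ge4$, we have $M=\langle u,v\rangle\cong Q_8$. A basis $e_1,e_2,\dots$ of $E$ then gives a chain $(u,v,ue_1,ve_2,ue_3,\dots)$ of length at least $4$ generating $M\times E$. Let $X$ be its set~\eqref{T}. By the proof of Proposition~\ref{chain}, $X$ gives an ORR of $M\times E$, and $\Delta(X)$ is connected with at least seven vertices.

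The set $S$ is oriented. The product of an element of order $4$ in $Q\times E$ with one in $M\times E$ is an involution, and the intersection of these subgroups misses $\Omega$. So $\Delta(S)$ is the disjoint union of the directed triangle $R$, the isolated vertex $\qi e$, and $\Delta(X)$. As the only component with three vertices, $R$ is invariant. Let $Y$ be the set of isolated vertices. Either $Y=\{\qi e\}$, or $Y=\{\qi e,u\}$ and $Y\cap RYR=\{\qi e\}$. So $\qi e$ is fixed. Then $R\cap R^{\qi e}=\{\qi\}$ is invariant. Hence $\qi$, the rest of the directed triangle, and $e$ are fixed.

Now $X$ is invariant, which finishes the proof if $|X|\le1$. If $|E|\ge4$, then $\langle X\rangle=M\times E$ is invariant, and it is fixed pointwise because $X$ gives an ORR of it. In the remaining case the cut vertex $u$ is fixed, and so is $v$, since $X\cap eX\cap u^{-1}X=\{v\}$.
\end{proof}

\section{The groups in Theorem~\ref{reduction}~(iv)}\label{s:index2}

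\begin{notation}\label{notV}
Let $V$ be an elementary abelian $2$-subgroup of index $2$ in $G$, written additively as a vector space over $\mathbb F_2$. Choose $x\in\Omega$, so that $G=V\cup Vx$ and $c:=x^2\ne0$. Define $\delta\colon V\to V$ by $\delta v:=v+v^x$. Then $\delta^2=0$ and $\delta c=0$, and for $v,v'\in V$ we have
\[
(vx)^2=c+\delta v,\qquad (vx)^{-1}=(v+c+\delta v)x,\qquad (vx)(v'x)^{-1}=v+v'.
\]
\end{notation}

We use connection sets $S=Dx$ with $D\subseteq V$. For $0\ne v\in V$, let $\mu(v)$ be the number of two-element subsets of $D$ with sum $v$. Then $v$ has $2\mu(v)$ factorisations in $SS^{-1}$, so the level sets of $\mu$ are invariant.

For abelian $G$ we use part of Imrich's connection set for elementary abelian $2$-groups~\cite{Imrich}, which is also a main tool of~\cite{MS2}. Here the position of $c$ does the work of Imrich's two extra generators.

\begin{lemma}\label{fan}
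The group $C_4\times C_2^{n-1}$ has an $\mathrm{ORR}$ for every $n\ge6$.
\end{lemma}

\begin{proof}
Here $\delta=0$ and $\dim V=n$. Choose a basis $e_1,\dots,e_n$ of $V$ with $c=e_1+e_3+e_n$, and put
\[
D:=\{0,\ e_1,\dots,e_n,\ e_1+e_2,\dots,e_{n-1}+e_n\},\qquad S:=Dx.
\]
No vector of $D+D$ involves all of $e_1$, $e_3$ and $e_n$. In particular $c\notin D+D$, so $S$ is oriented.

We have $\mu(e_i)=3$ for $1<i<n$, and $\mu(e_1)=\mu(e_n)=2$. Vectors of weight $2$ or $3$ have $\mu\le2$, and heavier vectors have $\mu\le1$. So $I:=\{e_2,\dots,e_{n-1}\}$ is invariant. Suppose that $v+I\subseteq D$. As $n\ge6$, we have $\mu(e_2+e_{n-1})=1$, so $v\in\{0,e_2+e_{n-1}\}$. The second vector is not in $D$. Thus $x$ is the only $s\in S$ with $Is\subseteq S$. It follows that $x$ and $c$ are fixed and that $D$ is invariant.

Next, $I\cap(c+D+D)=\{e_3\}$, so $e_3$ and $e_1+e_n$ are fixed. Then $D\cap(D+e_1+e_n)=\{e_1,e_n\}$ is invariant, and hence so is $\{e_1,\dots,e_n\}$. This set induces an undirected path in $\Cay(G,D\setminus\{0\})$. The fixed vertex $e_3$ is not its midpoint, so every $e_i$ is fixed.
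\end{proof}

\begin{lemma}\label{nonabelian}
If $G$ is as in Notation~\ref{notV} and is non-abelian, then $G$ has an $\mathrm{ORR}$ unless it is isomorphic to $H_1$ or $H_3$.
\end{lemma}

\begin{proof}
The element $x$ is not central and $\Omega$ generates $G$, so some $ax\in\Omega$ has $b:=\delta a\ne0$. Since $(ax)^2=b+c\ne0$, the vectors $b,c\in\ker\delta$ are independent.

Suppose first that $\ker\delta=\langle b,c\rangle$. If $\delta V=\langle b\rangle$, then $|G|=16$ and the generators $x,ax$ satisfy the relations of $H_1$. Otherwise $|G|=32$ and $\delta a'=b+c$ for some $a'\in V$, and the generators $x,ax,a'x$ satisfy the relations of $H_3$. As at the end of Section~\ref{s:max}, the relations of $H_1$ and $H_3$ make the squares of the generators central, with elementary abelian quotient. So $|H_1|\le16$ and $|H_3|\le32$, and $G\cong H_1$ or $G\cong H_3$.

We may now choose $e\in\ker\delta\setminus\langle b,c\rangle$. Put
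\[
V_0:=\langle a,b,c,e\rangle,\qquad U:=\langle a,e\rangle,\qquad D_0:=U\cup\{b,\,a+c\}.
\]
The set $D_0x$ is oriented, and $U$ is the only four-element subset of $D_0$ with sum $0$. We first enlarge $D_0$ to a spanning set $D$ of $V$ with the same two properties.

\smallskip
\noindent\textsc{Construction of $D$.} Take a linear functional $\lambda$ on $V$ with $\lambda(b)=0$ and $\lambda(c)=1$, and let $W:=\ker(\lambda\delta)$. This subspace contains $V_0$, has codimension at most $1$, and satisfies $\delta W\le W$ and $Wx\subseteq\Omega$. As $\delta$ is nilpotent, there are subspaces $V_0<V_1<\dots<V_m=W$ with $V_i=V_{i-1}\oplus\langle f_i\rangle$ and $\delta f_i\in V_{i-1}$. We put $D_i:=D_{i-1}\cup\{f_i,f_i+h_i\}$, where
\begin{equation}\label{h}
h_i\in V_{i-1},\qquad h_i\notin D_{i-1}+D_{i-1},\qquad \delta h_i\ne0.
\end{equation}
To see that such vectors exist, start with $h_1:=a+b+c+e$. Given $h_i$, note that $2|D_{i-1}|=4i+8<2^{i+3}=|V_{i-1}|$, so some $p\in V_{i-1}$ lies outside $D_{i-1}+\{0,h_i\}$. Neither $f_i+p$ nor $f_i+p+h_i$ is in $D_i+D_i$, and one of them is outside $\ker\delta$. Take that one as $h_{i+1}$.

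If $W=V$, let $D:=D_m$. Otherwise, since $\Omega$ generates $G$, there is $f\in V\setminus W$ with $fx\in\Omega$, and we let $D:=D_m\cup\{f\}$.

The set $S:=Dx$ lies in $\Omega$. Inversion preserves each $V_ix$, and it does not exchange $f_ix$ and $(f_i+h_i)x$, because $c+\delta f_i\in\ker\delta$ and $h_i\notin\ker\delta$. So $S$ is oriented. Now consider four distinct elements of $D$ with sum $0$. None of them is $f$, so they lie in some $D_i$ with $i$ minimal. If $i\ge1$, they include both $f_i$ and $f_i+h_i$, contrary to~\eqref{h}. So they form $U$. Hence $\mu=2$ on $U\setminus\{0\}$ and $\mu\le1$ elsewhere.

\smallskip
\noindent\textsc{Fixed elements.} The subgroup $U$ is invariant, and therefore so are
\begin{gather*}
\{g\mid Ug\subseteq S\}=Ux,\qquad \langle Ux\rangle=V_0\cup V_0x,\\
R:=(S\cap\langle Ux\rangle)\setminus Ux=\{bx,(a+c)x\}.
\end{gather*}
From $RR^{-1}=\{0,a+b+c\}$ and $R^{-1}R=\{0,a+c\}$ we see that $a+c$ and $b$ are fixed. Then $Ux\cap bR=\{x\}$ shows that $x$, $c$ and $a$ are fixed, and $U\cap U^x=\{0,e\}$ shows that $e$ is fixed. So $V_0$ is fixed pointwise and $D$ is invariant.

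Suppose that $V_{i-1}$ is fixed pointwise. Then the sets
\[
Y:=D\cap(D+h_i)=\{f_i,\,f_i+h_i\}\quad\text{and}\quad Y^x+\delta f_i=\{f_i,\,f_i+h_i+\delta h_i\}
\]
are invariant. They meet in $\{f_i\}$, so $f_i$ is fixed. By induction $W$ is fixed pointwise. If $W\ne V$, the only element $f$ of $D\setminus W$ is fixed too.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The empty set gives an ORR of $C_2$. Every other group not listed in the theorem has an ORR by Theorem~\ref{reduction} and Lemmas~\ref{abelian}, \ref{quaternion}, \ref{fan} and~\ref{nonabelian}.

Conversely, let $G$ be a listed group and suppose that $\Cay(G,S)$ is an ORR. Then $S\ne\emptyset$, as $|G|>2$. Moreover $S$ generates $G$, since otherwise we could translate one component and fix the others. As Babai observed, this rules out generalised dihedral groups, in which $\Omega$ lies in a subgroup of index $2$. For each of the eleven other groups we show that some non-identity element of $\Aut(G)$ preserves $S$. Such an element lies in $\Aut(\Cay(G,S))_1$, which is a contradiction.

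\smallskip
\noindent\textsc{The groups $Q_8$, $C_3^2$ and $C_4\times C_2^j$.} If $|\Omega|=2m$, then $\Aut(G)$ permutes the $2^s\binom ms$ oriented sets of size $s$. The table shows that there are too few of these to contain a regular orbit. For its last four rows we use $|\Aut(C_4\times C_2^j)|=2^{2j+1}|\mathrm{GL}_j(2)|$.
\[
\begin{array}{lrrr}
G&m&\quad\max_s 2^s\binom ms&\quad|\Aut(G)|\\ \hline
Q_8&3&12&24\\
C_3^2&4&32&48\\
C_4\times C_2&2&4&8\\
C_4\times C_2^2&4&32&192\\
C_4\times C_2^3&8&1792&21\,504\\
C_4\times C_2^4&16&8\,945\,664&10\,321\,920
\end{array}
\]

\smallskip
\noindent\textsc{The group $C_3\times C_2^3$.} Let $z$ generate $C_3$. Colour each of the seven involutions $v$ according to whether $S$ contains $zv$, contains $z^{-1}v$, or contains neither. It suffices to show that the orbit of this colouring under $\mathrm{GL}_3(2)$ has fewer than $168$ elements. If the three colour classes have prescribed sizes, there are at most $140$ colourings, unless the sizes are $3,2,2$ in some order, when there are $210$. In that case fix a colour used twice, say on $p$ and $q$. The colour of $pq$ is constant along each orbit, and it splits the $210$ colourings into sets of sizes $84$ and $126$.

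\smallskip
\noindent\textsc{The groups $H_2$ and $D_4\circ D_4$.} Here $G=Q\circ M$, with $Q\cong Q_8$ and $M\cong C_4$ or $Q_8$, and $\Omega\subseteq Q\cup M$. By the first row of the table, some non-identity automorphism of $Q$ preserves $S\cap Q$. Extend it by the identity on $M$.

\smallskip
\noindent\textsc{The groups $H_1$ and $H_3$.} Any $\delta$ and $c$ with $\delta^2=0$ and $\delta c=0$ define an extension of $V$ by $C_2$. So both groups with $Z:=\ker\delta=\langle b,c\rangle$ in the proof of Lemma~\ref{nonabelian} exist, and they are $H_1$ and $H_3$. In these groups $\Omega$ is the union of two, respectively three, cosets of the central subgroup $Z$. Any representatives of these cosets, in any order, generate $G$ and satisfy its defining relations, and their squares generate $Z$. The cosets form a basis of $G/Z$, so $S$ meets each of them.

If $S$ meets each coset once, then exchanging two elements of $S$ defines the required automorphism. Otherwise, being oriented, $S$ meets some coset in exactly two elements $s$ and $sz$. Send $s$ to $sz$ and fix a representative of each other coset in $\Omega$. The resulting automorphism fixes $Z$ pointwise. It therefore exchanges $s$ and $sz$ and fixes the rest of $S$.
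\end{proof}

\end{document}
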